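# Characterization by forbidden induced subgraphs of chordal circle graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intersection graphs of chords of a circle are called circle graphs. Their minimal forbidden induced subgraphs are known within split graphs, and the corresponding problem for chordal graphs was left open in the thesis where the split case was solved. We solve this problem. A chordal graph is a circle graph exactly when it avoids the known split obstructions, sixteen further graphs on eight or nine vertices, and three further infinite families. Every graph in this list is minimal. The proof cuts the graph along a clique and reduces the existence of a circle model to an ordering problem and a 2-coloring problem. As a consequence, we also determine which interval graphs are circle graphs.

**Keywords:** circle graphs, chordal graphs, interval graphs, forbidden induced subgraphs, minimal separators.

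## 1. Introduction

A *circle model* of a graph assigns a chord of a circle to each vertex so that the edges are the pairs of crossing chords. The graphs that have such a model are the *circle graphs*, introduced by Even and Itai [9]. Naji [16] described them by a system of linear equations, and Paul and Rutter [18] recently gave a linear-time recognition algorithm. Bouchet [4] found three obstructions up to local complementation, and Geelen and Oum [13] found fifteen up to pivoting. No list of the minimal forbidden induced subgraphs is known.

Pardal [17] obtained such a list within split graphs, and the result was published by Bonomo-Braberman, Durán, Pardal and Safe [3]. Both works present it as a first step towards chordal graphs. The thesis shows by an example that the split list is not enough for chordal graphs, and states the chordal case as an open problem. We settle this case in Theorem 2.1.

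We use the split theorem as a black box and determine all the obstructions that are not split. Such an obstruction has a clique $X$ that separates two edges. In a circle model, the chords of $X$ are then linearly ordered. Each component of $G-X$ prescribes part of this order and must be drawn at one of the two ends of the chords of $X$. We find every minimal way in which these requirements can fail.

In Section 2 we define the new obstructions and state the main theorem. In Section 3 we study how a component can be drawn. Section 4 contains the proof of the characterization, and Section 5 some remaining questions. In the Appendix we check that the listed graphs are minimally non-circle.

### 1.1 Known characterizations of circle graphs

Forbidden induced subgraph characterizations are known within linear domino graphs, $P_4$-tidy graphs and tree-cographs [2], and within co-bipartite graphs [19]. For circular-arc graphs, the chordal case was treated by Cao and Krawczyk [6].

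The result closest to ours concerns split graphs. In the following table, each graph consists of a clique $\{1,\dots,n\}$ and an independent set, and we list the neighborhoods of the independent vertices. We write $\Pi_j$ for the list $\{1,2\},\{2,3\},\dots,\{j-1,j\}$.

| Graph | $n$ | Neighborhoods |
|---|---|---|
| tent $\vee K_1$ | $4$ | $124,\ 234,\ 134$ |
| $k$-sun with center, $k\ge3$ odd | $k+1$ | $\Pi_k,\ \{1,k\}$ |
| $k$-sun, $k\ge4$ even | $k$ | $\Pi_k,\ \{1,k\}$ |
| $M_{II}(k)$, $k\ge4$ even | $k$ | $\Pi_{k-1},\ \{2,\dots,k\},\ \{1,\dots,k-2,k\}$ |
| $M_{III}(k)$, $k=3$ or $k\ge4$ even | $k+1$ | $\Pi_k,\ \{2,\dots,k-1,k+1\}$ |
| $M_{IV}$ | $6$ | $12,\ 34,\ 56,\ 246$ |
| $M_V$ | $5$ | $12,\ 34,\ 1234,\ 145$ |
| $F_0$ | $5$ | $123,\ 234,\ 345$ |
| $F_1(k)$, $k\ge5$ odd | $k-1$ | $\Pi_{k-1},\ \{1,\dots,k-2\},\ \{2,\dots,k-1\}$ |
| $F_2(k)$, $k\ge5$ odd | $k$ | $\Pi_k,\ \{2,\dots,k-1\}$ |

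As in [17], the first seven lines form the family $\mathcal T$ and the last three form the family $\mathcal F$.

**Theorem 1.1** ([17, 3]). *A split graph is a circle graph exactly when it has no induced subgraph in $\mathcal T\cup\mathcal F$.*

Some of our tools have well-known ancestors. Two-coloring a conflict graph of components goes back to planarity testing [1], and Monma and Wei [15] used a similar coloring at clique separators. When every component is a single vertex, our criterion reduces to the $2$-nested matrices without labels of [17, 8]. Corollary 3.4 is in the spirit of the uniqueness theorems for overlap components [11] and for prime circle graphs [5].

### 1.2 Basic definitions and notation

Graphs are finite and simple, and "contains" always refers to induced subgraphs. A graph is *chordal* if it has no induced cycle of length at least four. It is *minimally non-circle* if it is not a circle graph but all its proper induced subgraphs are. We write circle models as cyclic words in which every vertex occurs twice, adjacent vertices being those whose occurrences alternate. Small sets are written without braces, as in $ab$.

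We use two classical facts. Minimal separators of chordal graphs are cliques [7], and a chordal graph that is not split contains $2K_2$ [10].

Let $X$ be a clique of $G$. The *trace* of a vertex $v\notin X$ is $t(v)=N(v)\cap X$. The trace $t(D)$ of a set $D$ is the union of the traces of its vertices.

- A *piece* is a connected set $D\subseteq V(G)\setminus X$ with $t(D)\neq\emptyset$. It is *full* if $t(D)=X$.
- A *top* of $D$ is a vertex $u\in D$ with $t(u)=t(D)$.
- $D$ *separates* $x,y\in t(D)$ if some vertex of $D$ is adjacent to exactly one of them.
- Not being separated by $D$ is an equivalence relation on $t(D)$. Its classes are the *classes of $D$*.

For $Y\subseteq X$, the words "*over $Y$*" mean that $X\setminus Y$ has been deleted, so that all traces are intersected with $Y$.

## 2. Preliminaries

We first name some pieces. The piece $[Z]$ is a single vertex with trace $Z$. For $\emptyset\ne Z\subsetneq X$, the *handle* $\langle Z\rangle$ is an edge $uz$ with $t(u)=X$ and $t(z)=Z$. For $X=abc$ we define the following *gadgets*.

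| Gadget | Induced graph | Traces, in order |
|---|---|---|
| $\Gamma_1$ | path $y\,u\,z$ | $a,\ abc,\ c$ |
| $\Gamma_2$ | path $y\,u\,z$ | $a,\ abc,\ ab$ |
| $\Gamma_3$ | triangle $y\,u\,z$ | $a,\ abc,\ ab$ |
| $\Gamma_4$ | path $y\,u\,u^*z$ | $a,\ abc,\ abc,\ c$ |
| $\Lambda_m$, $m\ge1$ | path $u\,q_1\dots q_m\,z$ | $abc,\ ab,\dots,ab$, and then $b$ if $m$ is odd, $a$ if $m$ is even |

Let $(X;D_1,\dots,D_r)$ denote the graph formed by the clique $X$ and disjoint pieces $D_1,\dots,D_r$, with no edges between different pieces. The family $\mathcal H$ consists of the sixteen graphs

$$
\begin{aligned}
H_1&=(ab;\langle a\rangle,\langle a\rangle,\langle a\rangle), & H_2&=(ab;\langle a\rangle,\langle a\rangle,\langle b\rangle),\\
H_3&=(abc;\langle a\rangle,\langle b\rangle,\langle c\rangle), & H_4&=(abc;\langle a\rangle,\langle a\rangle,[ab]),\\
H_5&=(abc;\langle a\rangle,\langle b\rangle,[ab]), & H_6&=(abc;\langle ac\rangle,\langle b\rangle,[ab]),\\
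H_7&=(abc;\langle ac\rangle,\langle ac\rangle,[ab]), & H_8&=(abc;\langle ac\rangle,\langle bc\rangle,[ab]),\\
H_9&=(abce;\langle ab\rangle,\langle ac\rangle), & H_{10}&=(abc;\Gamma_1,\langle b\rangle),\\
H_{11}&=(abc;\Gamma_2,\langle b\rangle), & H_{12}&=(abc;\Gamma_3,\langle b\rangle),\\
H_{13}&=(abc;\Gamma_4,\langle b\rangle), & H_{14}&=(abc;\Gamma_2,\langle ac\rangle),\\
H_{15}&=(abc;\Gamma_3,\langle ac\rangle), & H_{16}&=(abc;\Gamma_4,\langle ac\rangle),
\end{aligned}
$$

together with three infinite families. For the first two, take adjacent vertices $a,b$ and an induced path $z\,p_1\dots p_k\,z'$. Every $p_i$ is adjacent to both $a$ and $b$, and each of $z,z'$ is adjacent to exactly one of them.

- $A_k$, for $k\ge4$, is this graph when $z$ and $z'$ have the same neighbor in $ab$ if and only if $k$ is even.
- $B_k$, for $k\ge4$, is this graph when $z$ and $z'$ have the same neighbor in $ab$ if and only if $k$ is odd, with an additional vertex $d$ such that $N(d)=ab$.
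- $N_m$, for $m\ge2$, is $(X;\langle x_0\rangle,\langle x_m\rangle,[x_0x_1],\dots,[x_{m-1}x_m])$. Here $X=\{x_0,\dots,x_m\}$ if $m$ is odd, and $X=\{x_0,\dots,x_m,c\}$ if $m$ is even.

The graphs $H_3$, $H_{13}$ and $H_{16}$ have nine vertices, and the other $H_i$ have eight. Some members of $\mathcal H$ have a universal vertex. Deleting it leaves a minimal non-permutation graph, and those are known from the work of Gallai [12].

Our main result is the following.

**Theorem 2.1.** *A chordal graph is a circle graph if and only if it is $\{\mathcal T,\mathcal F,\mathcal H\}$-free. Moreover, the chordal minimally non-circle graphs are exactly the members of $\mathcal T\cup\mathcal F\cup\mathcal H$.*

We call the members of $\mathcal T\cup\mathcal F\cup\mathcal H$ the *listed graphs*. Two elementary lemmas will be used throughout.

**Lemma 2.2.** *Let $X$ be a clique of a chordal graph $G$.*

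1. *Along an induced path of $G-X$ that starts at a vertex complete to $Y\subseteq X$, the traces over $Y$ form a decreasing chain.*
2. *If two vertices outside $X$ are adjacent, then one of their traces contains the other.*
3. *Every piece has a top.*
4. *If a piece $D$ separates two vertices of $Y\subseteq t(D)$, then $D$ contains a handle over $Y$. The trace $Z$ of this handle is a union of classes of $D$ over $Y$.*

*Proof.* The neighbors of a vertex $x\in X$ on an induced path of $G-X$ are consecutive, since otherwise there is an induced cycle of length at least four. This gives (1). A failure of (2) gives an induced $C_4$.

For (3), let $u\in D$ have an inclusion-wise maximal trace, and suppose $x\in t(D)\setminus t(u)$. Take a shortest path in $D$ from $u$ to a neighbor $v$ of $x$. Every $y\in t(u)$ is adjacent to $v$. Otherwise $x$, $y$ and the part of the path that starts at the last neighbor of $y$ induce a cycle of length at least four. Hence $t(v)\supsetneq t(u)$, a contradiction.

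For (4), take an induced path in $D$ from a top to a vertex with $\emptyset\neq t(v)\cap Y\ne Y$. By (1), the first vertex that is not complete to $Y$ forms a handle with its predecessor. $\square$

**Lemma 2.3.** *If two partitions of a set have at least two parts each, then some pair of elements is separated by both.*

*Proof.* Let the first partition separate $x$ and $y$. If the second does not, take $w$ in another part of the second. The first partition separates $w$ from $x$ or from $y$. $\square$

## 3. Layouts

In this section, $X$ is a nonempty clique of a connected chordal graph $G$. We first show that a piece determines the order of its classes. Then we describe when the components of $G-X$ can be drawn together.

### 3.1 The order of the classes

**Definition 3.1.** A *layout* of a piece $D$ is a linear word in which each vertex of $D$ occurs twice and each vertex of $t(D)$ occurs once, such that:

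- two vertices of $D$ are adjacent exactly when their occurrences alternate;
- $x\in t(v)$ exactly when $x$ lies between the two occurrences of $v$.

We regard each $v\in D$ as an interval and each $x\in t(D)$ as a point. Thus, adjacent vertices of $D$ are intervals that *overlap*: they meet, and neither contains the other. Since $D$ is connected, its intervals cover a single interval, the *span* of $D$. The letters of $D$ cut the span into *gaps*.

Reversing a layout, or permuting the points in a gap, gives another layout. Deleting letters gives layouts of smaller pieces over smaller cliques. We shall often use the following observation.

$(*)$ If $u$ and $v$ are adjacent and $t(v)\subseteq t(u)$, then $t(v)$ is an initial or a final segment of $t(u)$ in every layout.

**Lemma 3.2.** *Two points of the span lie in the same gap if and only if they lie in the same intervals of $D$. In particular, the classes of $D$ are the nonempty sets of vertices of $t(D)$ that share a gap.*

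*Proof.* Suppose that two points in different gaps lie in the same intervals. Every vertex of $D$ occurs between them either twice or not at all. The vertices that occur twice form a nonempty set with no edges to the rest of $D$, so this set is $D$. Then the two points are outside the span, a contradiction. The converse is clear. $\square$

**Lemma 3.3.**

1. *In every layout of a gadget, $b$ lies between $a$ and $c$.*
2. *Suppose that $a,b,c$ belong to three different classes of a piece $D$, and that $b$ lies between $a$ and $c$ in some layout of $D$. Then $D$ contains a gadget over $abc$, possibly with $a$ and $c$ exchanged.*

*Proof.* (1) For $\Gamma_1,\dots,\Gamma_4$, observation $(*)$ shows that both $a$ and $c$ are extreme points.

Now consider a layout of an induced path $u\,q_1\dots q_m\,z$ with $m\geq1$ and traces $abc,ab,\dots,ab,x$, where $x\in ab$. We prove the following statement, which covers $\Lambda_m$.

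$(**)$ The point $x$ is the middle one of $a,b,c$ if and only if $m$ is odd.

By $(*)$ we may assume that $c$ is the last point. Each interval of the path is shifted to the left or to the right of the preceding one. Two consecutive shifts cannot have the same direction: all the intervals contain $x$, so the first and third interval involved would overlap. Since $q_1$ misses $c$, it is shifted to the left of $u$. Hence $z$ is shifted to the right of $q_m$ exactly when $m$ is odd. In that case $x$ is the second of the points $a,b$, and otherwise it is the first. This proves $(**)$.

(2) We work over $abc$ and assume that the points appear in the order $a,b,c$. Let $Q$ be the set of vertices of $D$ with trace $abc$. It is nonempty by Lemma 2.2(3). Let $R$ be the set of vertices of $D\setminus Q$ that have a nonempty trace and a neighbor in $Q$. By $(*)$, their traces are $a$, $ab$, $bc$ or $c$.

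Let $u\in Q$ have the rightmost left end, and let $u^*\in Q$ have the leftmost right end. A vertex of $R$ with trace $a$ or $ab$ starts before its neighbor in $Q$ and ends before $c$, so it is adjacent to $u$. Symmetrically, a vertex of $R$ with trace $bc$ or $c$ is adjacent to $u^*$. The traces $ab$ and $bc$ do not both occur, since the two intervals would overlap, contradicting Lemma 2.2(2).

***Case (1)*** *There are $y,z\in R$ with $t(y)\in\{a,bc\}$ and $t(z)\in\{ab,c\}$.*

If the traces are $a$ and $ab$, then $y,u,z$ induce $\Gamma_2$ or $\Gamma_3$. The traces $bc$ and $c$ give the same gadgets with $a$ and $c$ exchanged.

Suppose that the traces are $a$ and $c$. Then $y$ and $z$ are nonadjacent by Lemma 2.2(2). If they have a common neighbor in $Q$, we find $\Gamma_1$. Otherwise $u\ne u^*$, these two intervals overlap by their choice, and $y\,u\,u^*z$ induces $\Gamma_4$.

***Case (2)*** *There are no such vertices.*

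Up to exchanging $a$ and $c$, every vertex of $R$ has trace $ab$ or $c$. Take a shortest path $u'q_1\dots q_m\,z$ in $D$ from $Q$ to a vertex adjacent to exactly one of $a,b$. Since $z\notin Q\cup R$, we have $m\ge1$. By Lemma 2.2(1) and the choice of the path, every $q_i$ has trace $ab$, and $z$ has trace $a$ or $b$. By $(**)$, the path is $\Lambda_m$. $\square$

A linear order is determined up to reversal by the middle element of each triple. Hence Lemma 3.3 has the following consequence.

**Corollary 3.4.** *All layouts of a piece list its classes in the same order, up to reversal.*

### 3.2 A criterion for circle models

**Definition 3.5.** A linear order $\sigma$ of $X$ *fits* a piece $D$ if $t(D)$ is an interval of $\sigma$ and some layout of $D$ lists $t(D)$ in the order $\sigma$.

Two components of $G-X$ *conflict* if their traces meet and neither trace is contained in a class of the other component. The *conflict graph* has the components of $G-X$ as vertices and the conflicting pairs as edges.

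If $D$ has a layout, then $\sigma$ fits $D$ exactly when $t(D)$ is an interval of $\sigma$ in which the classes of $D$ appear one after another, in the order of Corollary 3.4 or its reverse.

**Proposition 3.6.**

1. *If some linear order of $X$ fits every component of $G-X$ and the conflict graph is bipartite, then $G$ is a circle graph.*
2. *If $G-X$ has at least two full components, then the converse holds.*

*Proof.* (1) Let $\sigma$ be such an order, and fix a proper $2$-coloring of the conflict graph. For each color we build a word. We start with $\sigma$ and process the components of that color by nonincreasing size of their traces. Among those with traces of equal size, the components with only one class come first.

When $D$ is processed, the trace $t(D)$ is either disjoint from the trace of any given earlier component $D'$ or contained in a class of $D'$. In both cases no letter of $D'$ lies between two vertices of $t(D)$. In the first case this is because $t(D)$ is an interval of $\sigma$ and $t(D')\neq\emptyset$. In the second it follows from Lemma 3.2. So the vertices of $t(D)$ are consecutive in the current word, and we replace them by a layout of $D$ that agrees with $\sigma$.

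Concatenate the two resulting words. The vertices of $X$ alternate pairwise, vertices of different components do not alternate, and all other pairs are represented correctly by the layouts. This is a circle model of $G$.

(2) Let $u_1,u_2$ be tops of two full components, and consider a circle model of $G$. Let $I_j$ be the open arc cut off by the chord $u_j$ that does not contain the ends of $u_{3-j}$. Every chord of $X$ has one end in $I_1$ and one in $I_2$. These chords cross pairwise, so their ends have the same clockwise order $\sigma$ in both arcs.

Every component $D$ misses some $u_j$ and, being connected, lies on one side of that chord. Hence $D$ has no end in $I_1$ or no end in $I_2$. Give $D$ a color $j$ such that it has no end in $I_j$. The complement of $I_j$ contains one end of each chord of $X$, in the order $\sigma$. Reading this arc gives a layout of every component $D$ of color $j$, and the points of $X$ in its span are exactly those of $t(D)$. So $\sigma$ fits every component.

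Let $D$ and $D'$ have the same color and intersecting traces, and suppose that $D$ starts first. Then $D'$ starts within the span of $D$. Since $D'$ is connected and has no neighbor in $D$, all its letters lie in the same intervals of $D$. By Lemma 3.2 they lie in one gap, so $t(D')$ is contained in a class of $D$. Therefore the coloring is proper. $\square$

## 4. Characterization by forbidden subgraphs for chordal circle graphs

In this section we prove that every chordal graph that contains no listed graph is a circle graph. The remaining assertions of Theorem 2.1 are proved in the Appendix.

Towards a contradiction, let $G$ be a chordal minimally non-circle graph that contains no listed graph. It is connected, and it is not split by Theorem 1.1. Hence it contains $2K_2$. Let $X$ be an inclusion-wise minimal set of vertices that is disjoint from these two edges and separates them. Then $X$ is a nonempty clique, and the two edges lie in full components $C_1$ and $C_2$ of $G-X$. Let $\mathcal D$ be the set of the other components.

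We study $C_1$ and $C_2$ in Section 4.1. In Sections 4.2 and 4.3 we show that the conflict graph is bipartite. In Section 4.4 we find an order that fits every component, which contradicts Proposition 3.6(1).

For $i=1,2$, let $G_i$ be obtained from $G$ by deleting all of $C_{3-i}$ except one top. Since $|C_{3-i}|\ge2$, this is a circle graph. By Proposition 3.6(2), its conflict graph is bipartite, and **there is an order $\sigma_i$ of $X$ that fits $C_i$ and every member of $\mathcal D$**. In particular, every component of $G-X$ has a layout.

**Claim 4.1.** *Every full component of $G-X$ has at least two classes.*

*Proof.* A full component with only one class is fitted by every order and conflicts with no component. If $C_{3-i}$ were such a component, Proposition 3.6 would turn a model of $G_i$ into a model of $G$. If $D\in\mathcal D$ were such a component, it would do the same with a model of $G-D$. $\square$

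For $x\in X$, let $f_i(x)$ be the position of the class of $C_i$ that contains $x$ in a fixed layout of $C_i$. The function $f_i$ is monotone along $\sigma_i$.

### 4.1 The two full components

**Lemma 4.2.** *After reversing the layout of $C_2$ if necessary, there are no $x,y\in X$ with $f_1(x)<f_1(y)$ and $f_2(x)>f_2(y)$.*

*Proof.* Call a pair separated by both $C_1$ and $C_2$ *concordant* if $f_1$ and $f_2$ order it in the same way, and *discordant* otherwise. Suppose that both kinds occur.

***Case (1)*** *No concordant pair meets a discordant pair.*

Let $ab$ be concordant and let $ce$ be discordant. Neither $ca$ nor $cb$ is separated by both components. So $c$ shares a class with $a$ in one component and with $b$ in the other, and the same holds for $e$. Up to exchanging $c$ and $e$, the classes over $abce$ are $ac,be$ for $C_1$ and $ae,bc$ for $C_2$. Lemma 2.2(4) gives a handle in each component. Their traces have two elements each and share exactly one, so we find $H_9$.

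***Case (2)*** *A concordant pair and a discordant pair share a vertex $b$.*

Let $a,c$ be their other vertices. Then $b$ is strictly between $a$ and $c$ for one function $f_i$, while for $f_{3-i}$ it is strictly before both or strictly after both. We call $(a,b,c)$ an *$i$-triple* whenever this happens. From now on we work over $abc$.

***Case (2.1)*** *For some $i$-triple $(a,b,c)$, the component $C_{3-i}$ contains a handle $u'z'$ with $t(z')\in\{b,ac\}$.*

By Lemma 3.3 we may assume that $C_i$ contains a gadget.

Suppose first that $t(z')=b$. The gadgets $\Gamma_1,\dots,\Gamma_4$ give $H_{10},\dots,H_{13}$. The gadget $\Lambda_m$ gives $A_{m+3}$, with path $z\,q_m\dots q_1\,u\,c\,u'z'$.

Suppose now that $t(z')=ac$.

- The gadgets $\Gamma_2,\Gamma_3,\Gamma_4$ give $H_{14},H_{15},H_{16}$.
- The gadget $\Gamma_1$ gives a $3$-sun with center $b$, induced by $\{a,b,c,u,y,z,z'\}$.
- The gadget $\Lambda_m$ with $m\ge2$ gives $A_{m+2}$, with path $z\,q_m\dots q_1\,u\,c\,z'$.
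- The gadget $\Lambda_1$ gives $H_{12}$. Indeed, with respect to the clique $abu$, the set $\{q_1,z\}$ is the handle $\langle b\rangle$, and $\{z',c,u'\}$ is $\Gamma_3$.

***Case (2.2)*** *There is no such triple.*

Take an $i$-triple $(a,b,c)$, say with $i=1$. If $C_2$ had only the classes $b$ and $ac$, Lemma 2.2(4) would put us in Case (2.1). So $C_2$ has three classes, and we may assume that $a$ is the middle one. Then $(b,a,c)$ is a $2$-triple.

It follows that $C_1$ contains neither $\langle a\rangle$ nor $\langle bc\rangle$. Each $\Gamma_j$ contains one of these handles, whether or not $a$ and $c$ are exchanged. So does $\Lambda_m$ when $a$ and $c$ are exchanged. By Lemma 3.3, $C_1$ therefore contains some $\Lambda_m$, with vertices $u\,q_1\dots q_m\,z$. Symmetrically, $C_2$ contains some $\Lambda_l$ with $a$ and $b$ exchanged, with vertices $u'q'_1\dots q'_l\,z'$.

The path $z\,q_m\dots q_1\,u\,c\,u'q'_1\dots q'_l\,z'$ has $k=m+l+3$ interior vertices. Its ends have the same neighbor in $ab$ exactly when $m+l$ is odd, that is, when $k$ is even. We find $A_k$.

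Each case gives a listed graph, a contradiction. $\square$

We fix $f_1$ and $f_2$ as in Lemma 4.2 and put $f=f_1+f_2$. Then
$$f(x)\le f(y)\quad\Longleftrightarrow\quad f_1(x)\le f_1(y)\ \text{ and }\ f_2(x)\le f_2(y). \tag{1}$$

### 4.2 Triangles in the conflict graph

**Lemma 4.3.** *There are no distinct $a,b,c\in X$, pieces $C,C'$ and a vertex $d$, lying in three different components of $G-X$, with the following properties over $abc$: both pieces are full and separate $a$ from $b$, and $t(d)=ab$.*

*Proof.* Suppose otherwise, and work over $abc$. In $C$, take a shortest path $u\,q_1\dots q_m\,z$, with $m\ge0$, from the set of tops to a vertex adjacent to exactly one of $a,b$. By Lemma 2.2(1), every $q_j$ has trace $ab$, and $m=0$ if $z$ is adjacent to $c$.

Consider the path $z\,c$ if $z$ is adjacent to $c$, and the path $z\,q_m\dots q_1\,u\,c$ otherwise. Do the same in $C'$, with primed names. The two paths together form an induced path from $z$ to $z'$. Its $k$ interior vertices are complete to $ab$, and $d$ has no neighbor on it.

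- If $k\ge4$, we find $A_k$ or $B_k$.
- If $k=3$, we find $H_4$ or $H_5$, with the middle vertex of the path in the role of $c$.
- If $k=2$, we may assume that $t(z)=ac$ and that $u'z'$ is $\langle a\rangle$ or $\langle b\rangle$. In the first case $\{a,b,c,u',z,z',d\}$ induces $M_{III}(3)$. In the second case we find $H_6$.
- If $k=1$, then $uz$ and $u'z'$ are handles whose traces belong to $\{ac,bc\}$. We find $H_7$ or $H_8$. $\square$

**Lemma 4.4.** *For every $D\in\mathcal D$, the trace $t(D)$ is contained in a class of $C_1$ or in a class of $C_2$. In particular, $t(D)\neq X$.*

*Proof.* Suppose first that $t(D)\neq X$ and that the assertion fails. By Lemma 2.3, some $a,b\in t(D)$ are separated by both $C_1$ and $C_2$. A vertex $c\in X\setminus t(D)$ and a top $d$ of $D$ now contradict Lemma 4.3.

Suppose that $t(D)=X$. By Claim 4.1 and Lemma 2.2(4), the components $C_1,C_2,D$ contain handles $\langle Z_1\rangle,\langle Z_2\rangle,\langle Z_3\rangle$. If some pair is separated by all three handles, we find $H_1$ or $H_2$ over that pair. So assume that there is no such pair.

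By Lemma 2.3, some $a,b$ are separated by the first two handles. Let $c$ be separated from both $a$ and $b$ by the third. Each of the first two handles separates $c$ from exactly one of $a,b$, and not from the same one. Up to exchanging $a$ and $b$, we therefore have, over $abc$,
$$Z_1\in\{a,bc\},\qquad Z_2\in\{b,ac\},\qquad Z_3\in\{c,ab\}.$$
If all three sets are singletons, we find $H_3$. Otherwise we may assume by symmetry that $Z_3=ab$. The vertex with this trace and the other two handles contradict Lemma 4.3. $\square$

### 4.3 Longer odd cycles

The next lemma will also be needed in Section 4.4.

**Lemma 4.5.** *Let $Y\subseteq X$ be either $\{x_0,\dots,x_m\}$ with $m\ge3$ odd, or $\{x_0,\dots,x_m,c\}$ with $m\ge2$. The following conditions cannot both hold over $Y$:*

- *there are $D_1,\dots,D_m\in\mathcal D$ with $t(D_j)=x_{j-1}x_j$ for each $j$;*
- *one of $C_1,C_2$ has the classes $x_0$ and $Y\setminus x_0$, and the other has the classes $x_m$ and $Y\setminus x_m$.*

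*Proof.* Suppose that both hold. If $m$ is odd, we discard $c$. Let $d_j$ be a top of $D_j$. Lemma 2.2(4) gives handles $uz$ and $u'z'$ with $t(z)\in\{x_0,Y\setminus x_0\}$ and $t(z')\in\{x_m,Y\setminus x_m\}$.

If both traces are singletons, we find $N_m$.

If exactly one is a singleton, say $t(z')=x_m$, take the clique $Y\cup\{u'\}$ and the independent set $\{d_1,\dots,d_m,z,z'\}$. Number the clique in the order $x_0,\dots,x_m,u'$, followed by $c$ if it is present. We obtain $F_2(m+2)$ if $m$ is odd and $M_{III}(m+2)$ if $m$ is even.

If neither is a singleton, the clique $Y$ and the same independent set give $F_1(m+2)$ if $m$ is odd and $M_{II}(m+2)$ if $m$ is even. $\square$

**Lemma 4.6.** *The conflict graph is bipartite.*

*Proof.* Suppose that it has an induced odd cycle. The conflict graphs of $G_1$ and $G_2$ are bipartite, so the cycle passes through both $C_1$ and $C_2$. These two components conflict by Claim 4.1. Hence we can write the cycle as $C_1,D_1,\dots,D_m,C_2$, with $m$ odd. By Lemma 4.4, $m\ge3$.

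Put $Y_j=t(D_j)$. Among these sets, only $Y_1$ is not contained in a class of $C_1$, and only $Y_m$ is not contained in a class of $C_2$. Consecutive sets meet. Nonconsecutive sets that meet are nested, because their components do not conflict.

We claim that nonconsecutive sets are disjoint. Otherwise choose $i<j$ with $Y_i\cap Y_j\neq\emptyset$ and $j-i\ge2$ as large as possible. By symmetry, assume that $Y_j\subseteq Y_i$. If $j<m$, then $Y_{j+1}$ meets $Y_i$, contrary to our choice. If $j=m$, then $Y_i$ is not contained in a class of $C_2$, although $i\ne m$. This proves the claim.

Choose $x_j\in Y_j\cap Y_{j+1}$ for $1\le j<m$. Choose $x_0\in Y_1$ separated from $x_1$ by $C_1$, and $x_m\in Y_m$ separated from $x_{m-1}$ by $C_2$. Then $x_0\notin Y_2$ and $x_m\notin Y_{m-1}$. So $Y_j$ meets $\{x_0,\dots,x_m\}$ exactly in $x_{j-1}x_j$. Moreover, $x_1,\dots,x_m$ lie in one class of $C_1$, and $x_0,\dots,x_{m-1}$ lie in one class of $C_2$. This contradicts Lemma 4.5. $\square$

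### 4.4 Ordering the separator

**Lemma 4.7.** *Some linear order of $X$ fits every component of $G-X$.*

*Proof.* Join two vertices of $X$ whenever they both belong to $t(D)$ for some $D\in\mathcal D$. Call the connected components of the resulting graph on $X$ *blocks*. A *common interval* is a set that is an interval of both $\sigma_1$ and $\sigma_2$. For $D\in\mathcal D$, the trace and the classes of $D$ are common intervals. So are the blocks.

***Case (1)*** *$X$ is a single block.*

We shall combine $\sigma_1$ and $\sigma_2$. Let $I$ be an inclusion-wise maximal common interval with $\emptyset\ne I\ne X$. It exists because $|X|\ge2$. Some $t(D)$ with $D\in\mathcal D$ meets both $I$ and $X\setminus I$. Then $I\cup t(D)=X$ by maximality. Since $t(D)\neq X$, the set $I$ contains an extreme element of each order. Reversing the orders if necessary, we may assume that $I$ is an initial segment of both.

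Let $\emptyset=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_r=X$ be all the common initial segments, and put $J_j=I_j\setminus I_{j-1}$. We have $r\ge2$.

A common interval $Y$ that meets both $J_j$ and its complement contains $J_j$. Indeed, suppose by symmetry that $Y$ has an element after $J_j$. Then $Y\cap J_j$ is a final segment of $J_j$ in both orders. So $I_j\setminus(Y\cap J_j)$ is a common initial segment, and it must equal $I_{j-1}$.

Since $X$ is a single block, it follows that every $J_j$ is contained in some $t(D)$ with $D\in\mathcal D$. By Lemma 4.4, $J_j$ is contained in a class of $C_1$ or in a class of $C_2$.

Let $\sigma$ list $J_1,\dots,J_r$ in this order. Inside $J_j$, use $\sigma_2$ if $J_j$ is contained in a class of $C_1$, and use $\sigma_1$ otherwise. For each $i$, the order $\sigma$ arises from $\sigma_i$ by rearranging intervals that lie inside classes of $C_i$. Hence $\sigma$ fits $C_1$ and $C_2$.

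Let $D\in\mathcal D$. If $t(D)$ is contained in some $J_j$, then $\sigma$ fits $D$ because $\sigma_1$ and $\sigma_2$ do. Otherwise $t(D)$ is a union of at least two consecutive sets $J_j$. By Corollary 3.4, the classes of $D$ appear in the same order or in opposite orders in $\sigma_1$ and $\sigma_2$.

- If they appear in the same order, then each class ends a common initial segment. So each class is a union of consecutive sets $J_j$, and $\sigma$ fits $D$.
- Suppose that there are at least two classes and that they appear in opposite orders. Any two vertices from different classes are then ordered oppositely by $\sigma_1$ and $\sigma_2$, so they lie in the same $J_j$. This puts all of $t(D)$ in one $J_j$, a contradiction.

Thus $\sigma$ is the required order.

***Case (2)*** *There are at least two blocks.*

Let $U$ be a block. The vertices of $U$, $C_1$, $C_2$ and of the members of $\mathcal D$ with trace in $U$ induce a proper subgraph of $G$. By Proposition 3.6(2), some order $\tau_U$ of $U$ fits all these components over $U$. By Corollary 3.4, both $f_1$ and $f_2$ are monotone along $\tau_U$. If neither is constant on $U$, then Lemmas 2.3 and 4.2 show that they are monotone in the same direction. We may therefore assume that $f$ is nondecreasing along $\tau_U$.

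Let $\alpha(U)$ and $\beta(U)$ be the minimum and the maximum of $f$ on $U$. Suppose that any two blocks satisfy $\beta(U)\le\alpha(U')$ or $\beta(U')\le\alpha(U)$. Concatenate the orders $\tau_U$ by nondecreasing value of $\alpha+\beta$. The function $f$ is nondecreasing along the resulting order, which by (1) fits every component.

It remains to exclude two distinct blocks with $\alpha(U)<\beta(U')$ and $\alpha(U')<\beta(U)$.

We cannot have both $\alpha(U)=\alpha(U')$ and $\beta(U)=\beta(U')$. Otherwise, by (1), both blocks would meet the same two distinct classes of some $C_i$. This is impossible for disjoint intervals of $\sigma_i$. Hence, up to exchanging $U$ and $U'$, there are $a,b\in U$ and $c\in U'$ with
$$f(a)<f(c)<f(b).$$

Fix $c$. Choose such $a,b\in U$ and a sequence $a=x_0,\dots,x_m=b$, with $x_{j-1},x_j\in t(D_j)$ and $D_j\in\mathcal D$, so that $m$ is as small as possible. By minimality, the $x_j$ are distinct, $f(x_j)=f(c)$ for $0<j<m$, and $t(D_j)$ meets $Y=\{x_0,\dots,x_m,c\}$ exactly in $x_{j-1}x_j$.

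By (1), $f_i(a)\le f_i(c)\le f_i(b)$ for $i=1,2$. For a given $i$ the two inequalities cannot both be strict, because $U$ is an interval of $\sigma_i$ that misses $c$. On the other hand, each of them is strict for some $i$. Up to exchanging $C_1$ and $C_2$, we get
$$f_1(a)<f_1(c)=f_1(b),\qquad f_2(a)=f_2(c)<f_2(b).$$
So, over $Y$, the classes of $C_1$ are $x_0$ and $Y\setminus x_0$, and those of $C_2$ are $x_m$ and $Y\setminus x_m$. Finally, $m\ge2$ by Lemma 4.4. This contradicts Lemma 4.5. $\square$

*Proof of Theorem 2.1.* By Lemmas 4.6 and 4.7 and Proposition 3.6(1), $G$ is a circle graph, contrary to its choice. Hence every chordal graph that is not a circle graph contains a listed graph. The listed graphs are chordal and minimally non-circle by Theorem 1.1 and Lemmas A.1 and A.2. $\square$

For interval graphs, only one infinite family is needed.

**Corollary 4.8.** *An interval graph is a circle graph if and only if it contains none of $M_{II}(4)$, $H_9$, $H_{11}$, $H_{12}$, $H_{14}$, $H_{15}$ and $A_k$ for $k\ge4$.*

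*Proof.* An asteroidal triple is a set of three vertices such that any two are joined by a path that avoids the closed neighborhood of the third. Interval graphs are chordal and have no asteroidal triple [14]. Every other listed graph has one:

- in $\mathcal T\cup\mathcal F$, three independent vertices with pairwise non-nested neighborhoods;
- in $H_1,\dots,H_8$, the vertices of the handles that are not tops, together with $[ab]$ when it is present;
- in $H_{10}$, $H_{13}$ and $H_{16}$, the vertices $y,z$ of the gadget and the top of the handle;
- in $B_k$, the vertices $z,z',d$;
- in $N_m$, the two vertices of the handles that are not tops, together with $[x_0x_1]$. $\square$

## 5. Final remarks and future work

Theorem 2.1 answers the question on chordal graphs raised in [17]. Within split graphs it is Theorem 1.1. It also shows that a chordal graph without $K_4$ is a circle graph exactly when it contains neither $H_1$ nor $H_2$, since every other listed graph contains $K_4$. The following problems remain.

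- Find all minimally non-circle graphs that have a clique separator. Without chordality a piece need not have a top, so Lemma 3.3 would need further gadgets.
- Given a chordal graph that is not a circle graph, can a listed subgraph be found in linear time? The recognition problem itself is solved in [18].
- Extend the characterization to weakly chordal graphs.

## Appendix

Every listed graph is chordal, because the vertices outside its clique can be deleted one at a time as simplicial vertices. For $A_k$ and $B_k$ we use the clique $abc$ with $c=p_2$. With suitable names for $a$ and $b$,
$$A_k=(abc;\Lambda_{k-3},\langle b\rangle),\qquad B_k=(abc;\Lambda_{k-3},\langle a\rangle,[ab]).$$

**Lemma A.1.** *No member of $\mathcal H$ is a circle graph.*

*Proof.* Each of these graphs has two full components, so Proposition 3.6(2) applies.

In $H_1,\dots,H_8$ and in $B_k$, the three components conflict pairwise. In $N_m$, the conflict graph is a cycle of length $m+2$, which is odd when $m$ is odd.

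In the other cases no order fits all the components.

- In $N_m$ with $m$ even, $x_0$ and $x_m$ would be the two extreme elements and $\{x_0,\dots,x_m\}$ would be an interval. This leaves no place for $c$.
- In $H_9$, each of $ab$ and $ac$ would be an initial or final segment of a four-element order.
- In $H_{10},\dots,H_{16}$ and in $A_k$, the gadget puts $b$ in the middle by Lemma 3.3(1), while the handle puts $b$ at an end. $\square$

**Lemma A.2.** *Deleting any vertex from a listed graph leaves a circle graph.*

*Proof.* We use Proposition 3.6(1), so we first give layouts. A handle has the layout $z\,u\,Z\,z\,(X\setminus Z)\,u$. The gadgets $\Gamma_1,\dots,\Gamma_4$ have the layouts
$$y\,u\,a\,y\,b\,z\,c\,u\,z,\qquad z\,y\,u\,a\,y\,b\,z\,c\,u,\qquad y\,z\,u\,a\,y\,b\,z\,c\,u,\qquad u^*y\,u\,a\,y\,b\,z\,c\,u^*z\,u.$$

A path $v_0v_1\dots v_r$ can be drawn as a *zigzag* around a central point. Going outwards, place the left ends in the order $v_1,v_0,v_3,v_2,\dots$ and the right ends in the order $v_0,v_2,v_1,v_4,v_3,\dots$, omitting indices larger than $r$. The central point lies in all the intervals. A point just after the right end of $v_0$ lies in all of them except $v_0$. One end of $v_r$ is outermost, and a point just inside it lies only in $v_r$. Taking $v_0=z$ gives a layout of $\Lambda_m$. Smaller pieces inherit layouts.

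Call a component *idle* if its trace is a single vertex, or if it is full and has only one class. An idle component with a layout is fitted by every order and has no conflicts. When all components have layouts, we therefore obtain a circle graph in each of these situations:

- **(a)** at most one component is not idle;
- **(b)** $|X|\le3$ and exactly two components are not idle, both full with two classes.

In (b), it suffices to put singleton classes at the ends of the order. Let $v$ be the deleted vertex.

***Case (1)*** *The graphs $H_1,\dots,H_{16}$.*

Situation (a) or (b) applies whenever $v\in X$. It also applies when $v\notin X$, with the following exceptions.

- In $H_4,\dots,H_8$, the vertex $v$ belongs to a handle whose remaining vertex is idle. One of the orders $a,b,c$ and $c,a,b$ fits both $[ab]$ and the other handle.
- In $H_6$ or $H_7$, the vertex $v$ is the top of $\langle ac\rangle$. The order $c,a,b$ fits all the components, and the conflict graph is a path.
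- In $H_9$, the vertex $v$ is a top, say that of $\langle ab\rangle$. Use the order $c,a,b,e$.
- In $H_{11}$, $H_{12}$, $H_{14}$ or $H_{15}$, the vertex $v$ is the top of the gadget. Two components are not idle, and the order $c,a,b$ fits both.
- In $H_8$, $H_{14}$, $H_{15}$ or $H_{16}$, the vertex $v$ is the top of $\langle ac\rangle$, or symmetrically that of $\langle bc\rangle$ in $H_8$.

For the last item we give circle models. Here $w$ is the remaining vertex of $\langle ac\rangle$. In $H_8$, the other handle is $uz$ and $d$ is the vertex $[ab]$.
$$
\begin{aligned}
H_8-v&:\quad d\,a\,b\,d\,u\,w\,c\,a\,w\,z\,b\,u\,c\,z,\\
H_{14}-v&:\quad w\,c\,a\,w\,u\,b\,c\,z\,y\,a\,u\,y\,b\,z,\\
H_{15}-v&:\quad w\,c\,a\,w\,u\,b\,c\,y\,z\,a\,u\,y\,b\,z,\\
H_{16}-v&:\quad y\,u\,a\,y\,z\,c\,u^*z\,b\,u\,w\,a\,c\,w\,u^*b.
\end{aligned}
$$

***Case (2)*** *The graphs $A_k$ and $B_k$.*

If $v$ lies on the path, take $X=ab$. Every component is $d$ or a subpath that contains at most one of $z,z'$, so it has a zigzag layout. Situation (a) or (b) applies.

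If $v\in ab$, let $X$ consist of the other vertex of $ab$. Adding a pendant vertex to a circle graph gives a circle graph, so we may discard $z$ or $z'$ if it has become pendant. The remaining components have zigzag layouts and are idle.

If $v=d$, the order $a,b,c$ fits both components of $(abc;\Lambda_{k-3},\langle a\rangle)$.

***Case (3)*** *The graphs $N_m$.*

Order the remaining vertices $x_j$ by their indices. If $v=c$, this order fits all the components, and the conflict graph is an even cycle.

Otherwise the conflict graph is a proper subgraph of a cycle, so it is bipartite. If $c$ is present, insert it in the place of $v$ when $v=x_j$, between $x_{j-1}$ and $x_j$ when $v=[x_{j-1}x_j]$, and at the corresponding end when $v$ belongs to a handle. The resulting order fits all the components.

***Case (4)*** *The families $\mathcal T$ and $\mathcal F$.*

These graphs are given as minimal in [3], and we include the short verification. Take as $X$ the clique of the table in Section 1.1. Proposition 3.6(1) then requires an order in which every neighborhood is an interval, and a bipartite graph of overlaps between neighborhoods. Deleting a vertex creates no new overlap.

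The even suns, $M_{IV}$, $M_V$, and $M_{II}(k)$ and $M_{III}(k)$ for even $k$, have bipartite overlap graphs. Their matrices are minimal among those without the consecutive-ones property [20], so the required order exists after any deletion.

For the members of $\mathcal F$, the natural order works. The overlap graph is a cycle, and every deletion destroys one of its edges.

In an odd sun with center, deleting any vertex other than the center leaves a suitable order and an overlap graph that is a union of paths. The odd $k$-sun itself is a circle graph: split the word $1\dots k\,1\dots k$ into $k$ consecutive pairs, and enclose each pair between two copies of a new letter.

Finally, tent $\vee K_1$ and $M_{III}(3)$ have seven vertices, and no listed graph has fewer. Their proper induced subgraphs are circle graphs by Theorem 1.1. $\square$
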